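\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Divisibility for descent matrices]{Divisibility for descent matrices: coloured permutations and braids of types $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{coro}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\newtheorem{exam}[thrm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator\Adj{Adj}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\card{card}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cV{\mathcal{V}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cU{\mathcal{U}}
\newcommand\Sym[1]{\mathfrak{S}_{#1}}
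\newcommand\tE{\widetilde{E}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\subjclass[2020]{20F36, 05A05, 05E05}

\begin{document}

\begin{abstract}
Garside normal forms in the braid monoid of a finite Coxeter group are counted by a matrix defined in terms of descents.
Foissy and Fromentin proved that, in type $B$, its characteristic polynomial in rank $n-1$ divides the one in rank $n$.
We extend this theorem to the groups of $r$-coloured permutations for all $r\geq2$, type $B$ being the case $r=2$.
We also determine the quotient. Up to a power of the variable, it is the characteristic polynomial of an explicit invertible matrix indexed by the partitions of $n$, whose determinant has a product formula.
We then prove that in type $D$ divisibility fails in every sufficiently large rank, and we find the asymptotic size of the defect.
On the other hand, the polynomial of type $A_{m-1}$ divides that of type $D_{2m}$.
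\end{abstract}

\maketitle

\section*{Introduction}

Let $(W,S)$ be a finite Coxeter system, and let $\Des(w)$ be the set of $s\in S$ such that $ws$ is shorter than $w$.
An element of the associated positive braid monoid is encoded by its Garside normal form, a finite sequence of elements of $W$ in which $\tau$ may follow $\sigma$ exactly when $\Des(\tau^{-1})\subseteq\Des(\sigma)$.
The matrix $\Adj_W$ of this relation governs the number of braids of given Garside length. We write $\chi_W$ for its characteristic polynomial.

In type $A$, P.~Dehornoy \cite{Deh} reduced the matrix for $n$ strands to one of size $p(n)$, the number of partitions of $n$. He conjectured that $\chi_{A_{n-1}}$ divides $\chi_{A_n}$, and F.~Hivert, J.-C.~Novelli and J.-Y.~Thibon \cite{HNT} proved this with a derivation of the algebra of free quasi-symmetric functions.
L.~Foissy and J.~Fromentin \cite{FF} built a similar derivation on signed permutations and showed that $\chi_{B_{n-1}}$ divides $\chi_{B_n}$.
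They also found by computation that $\chi_{D_4}$ divides neither $\chi_{D_5}$ nor $\chi_{D_6}$.

We strengthen the theorem of \cite{FF} in two ways (Theorem~\ref{T:Main}).
First, divisibility holds for all the wreath products $\ZZ/r\ZZ\wr\Sym n$, with descents taken in a colour order. For $r\geq3$ this is a statement about descents, and we claim no interpretation by braids.
Second, we identify the quotient. It has exactly $p(n)$ non-zero roots, and we give their product and a matrix having them as eigenvalues. In type $B$ this yields a new recurrence of order $p(n)$ for numbers of braids (Corollary~\ref{C:Count}).

We then show that the failure in type $D$ persists (Theorem~\ref{T:D}).
The spectral radius of $\Adj_{D_{n-1}}$ misses the spectrum of $\Adj_{D_n}$ by a relative amount asymptotic to $c/n$, where $c=0.81\ldots$ is explicit.
So, among the three classical families, divisibility in large rank holds precisely for $A$ and $B$.
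We have not computed the rank from which this argument applies.

We work with symmetric functions, where the matrix becomes an operator whose kernel is a quotient of two simple series.
The reduction follows \cite{Deh} and L.~Solomon \cite{Sol}.
In type $A$ the kernel is the inverse of a Bessel-like series \cite{CSV,NT}. It is remarked in \cite{HNT} that the commutation used there amounts to a functional equation for this series, and that the lowest coefficient of $\chi_{A_n}$ can be computed.
Our operators $E$ and $F$ are two-alphabet versions of S.~Kerov's $\mathfrak{sl}_2$ operators \cite{Oko}, and $E$ plays the part of the derivations of \cite{HNT,FF}.

Section~1 introduces the matrices and states the theorems.
Section~2 translates the problem into symmetric functions.
Section~3 proves the divisibility result and describes the quotient.
Section~4 treats type $D$.

\section{Coloured permutations and adjacency matrices.}

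We write $[a,b]$ for an interval of integers and $\ell(\alpha)$ for the number of parts of a composition $\alpha$. The coefficient of a monomial $u^\alpha$ in $f$ is $[u^\alpha]f$.

\subsection{Descents}

Let $r\geq1$. An element $w$ of $G_{r,n}=\ZZ/r\ZZ\wr\Sym n$ is a word $w(1)\ldots w(n)$ in letters $v^c$, where the values $v$ form a permutation of $[1,n]$ and the colours $c$ lie in $\ZZ/r\ZZ$.
If $w(i)=v^c$, then $w^{-1}(v)=i^{-c}$. We put $w(0)=0$ and order the letters by
\[
n^{r-1}<\dots<1^{r-1}<\dots<n^1<\dots<1^1<0<1^0<\dots<n^0.
\]

\begin{defi}
For $w\in G_{r,n}$, let $\Des(w)=\{i\in[0,n-1]\mid w(i)>w(i+1)\}$.
The matrix $\Adj_{r,n}$ is indexed by $G_{r,n}$. Its $(\sigma,\tau)$ entry is $1$ if $\Des(\tau^{-1})\subseteq\Des(\sigma)$, and $0$ otherwise.
Its characteristic polynomial is $\chi_{r,n}$, with $\chi_{r,0}=x-1$.
\end{defi}

Thus $\Adj_{1,n}=\Adj_{A_{n-1}}$ and $\Adj_{2,n}=\Adj_{B_n}$.
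One may instead order the values increasingly in every colour, as in \cite{AR}. This changes neither Lemma~\ref{L:Count} below nor, consequently, $\chi_{r,n}$.

\begin{thrm}\label{T:Main}
For all $r\geq2$ and $n\geq1$, the polynomial $\chi_{r,n-1}$ divides $\chi_{r,n}$. More precisely,
\[
\chi_{r,n}(x)=x^{e}\,\chi_{r,n-1}(x)\,q_{r,n}(x),\qquad e=r^nn!-r^{n-1}(n-1)!-p(n),
\]
where $q_{r,n}$ is the characteristic polynomial of the integer matrix of size $p(n)$ given in Proposition~\ref{P:Matrix}. The product of the roots of $q_{r,n}$ is
\begin{equation}\label{E:Det}
\prod_{\lambda\vdash n}\frac{r^{\ell(\lambda)}\,\ell(\lambda)!}{\lambda_1\lambda_2\cdots\lambda_{\ell(\lambda)}}\ \prod_{k=1}^n\Big(1-\frac1{kr}\Big)^{p(n-k)}\ \neq\ 0.
\end{equation}
\end{thrm}

\begin{exam}
We have $q_{r,1}=x-(r-1)$ and
\[
q_{r,2}=x^2-\Big(1+3\tbinom r2\Big)x+(2r-1)\tbinom r2.
\]
For $r=2$ and $n=1,\dots,5$, formula \eqref{E:Det} gives $1$, $3$, $20$, $1260$, $1088640$, in agreement with the table of \cite{FF}.
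The factor $x^{329}(x-1)^3$ printed there for $n=4$ should read $x^{331}(x-1)$.
\end{exam}

\begin{thrm}\label{T:D}
$(i)$ For $m\geq2$, the polynomial $\chi_{A_{m-1}}$ divides $\chi_{D_{2m}}$.

$(ii)$ Let $\rho_n$ be the spectral radius of $\Adj_{D_n}$. As $n\to\infty$, the eigenvalue of $\Adj_{D_n}$ closest to $\rho_{n-1}$ is
\[
\rho_{n-1}\Big(1+\frac cn+o\Big(\frac1n\Big)\Big),
\]
where $c>0$ is given by \eqref{E:c}.
In particular, $\chi_{D_{n-1}}$ does not divide $\chi_{D_n}$ when $n$ is large enough.
\end{thrm}

\subsection{A smaller matrix}

We write $A\approx B$ when two matrices or endomorphisms have the same non-zero eigenvalues, with multiplicities. Recall that $UV\approx VU$.
In a Coxeter group, or in $G_{r,n}$ with $S=[0,n-1]$, we put, for $J,K\subseteq S$,
\[
N(J,K)=\card\{w\mid \Des(w)\cap J=\emptyset,\ K\subseteq\Des(w^{-1})\},\qquad M_{K,J}=(-1)^{|K|}N(J,K).
\]

\begin{lem}\label{L:Red}
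We have $\Adj\approx M$.
\end{lem}

\begin{proof}
Let $U_{\sigma,J}$ be $1$ if $\Des(\sigma)\cap J=\emptyset$, and let $V_{J,\tau}$ be $(-1)^{|J|}$ if $J\subseteq\Des(\tau^{-1})$, the other entries being $0$.
Then $VU=M$. Moreover $(UV)_{\sigma,\tau}$ is the sum of $(-1)^{|J|}$ over the subsets $J$ of $\Des(\tau^{-1})\setminus\Des(\sigma)$, so $UV=\Adj$.
\end{proof}

Given $J\subseteq[0,n-1]$, cut $[0,n]$ between $i$ and $i+1$ for each $i\notin J$.
The first block is some $[0,k]$, and the sizes of the other blocks form a composition $\alpha$ of $n-k$ with $n-|J|$ parts.
We call $(k;\alpha)$ the \emph{shape} of $J$. It determines $J$.

\begin{lem}\label{L:Count}
In $G_{r,n}$, if $J$ and $K$ have shapes $(k;\alpha)$ and $(l;\beta)$, then
\[
N(J,K)=[t^ku^\alpha s^lv^\beta]\ \prod_{i,j}(1+u_iv_j)^r\prod_j(1+tv_j)\prod_i(1+su_i)^{r-1}.
\]
\end{lem}

\begin{proof}
We count the $w$ such that $w$ increases on each block of $J$ and $w^{-1}$ decreases on each block of $K$.
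To each letter $w(i)=v^c$, attach the triple formed by the $J$-block of $i$, the $K$-block of $v$, and $c$.
The first $J$-block carries only the colour $0$, and the first $K$-block carries only non-zero colours.
Two letters of the same colour form an inversion in $w$ if and only if they do in $w^{-1}$, so no triple occurs twice.

Conversely, take a set of triples obeying these colour restrictions, in which each block occurs as many times as it has non-zero elements.
Inside a $J$-block, the positions of the triples are forced by their colours and then by their $K$-blocks. The values inside a $K$-block are forced in the same way.
This produces exactly one admissible $w$. The product in the statement counts these sets of triples.
\end{proof}

\section{The algebra $\cR$.}

\subsection{A bilinear form}

We use the notation of \cite{Mac}.
Let $\cR=\bigoplus\cR_n$ be the graded $\QQ$-algebra of symmetric functions in two alphabets $X$ and $Y$. It is freely generated by the power sums $p_k[X]$ and $p_k[Y]$.
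We abbreviate
\[
h_k=h_k[X+Y],\qquad P_k=p_k[X]+p_k[Y],\qquad Q_k=p_k[X]-p_k[Y].
\]

\begin{defi}
On generators, put
\[
(p_k[X],p_k[Y])=-k,\qquad (p_k[Y],p_k[X])=-(r-1)k,
\]
all other pairings being zero.
The pairing of two monomials is the sum, over all bijections between their factors, of the product of the pairings of corresponding factors.
\end{defi}

This bilinear form is symmetric when $r=2$.
Multiplication by a generator is adjoint to a derivation, and $(e^a,e^b)=e^{(a,b)}$ when $a$ and $b$ are linear in the generators.
For $J$ of shape $(k;\alpha)$, we put $\phi_J=h_k[X]\,h_\alpha$.

\begin{lem}\label{L:Pair}
For $J,K\subseteq[0,n-1]$, we have $(\phi_J,\phi_K)=(-1)^nN(J,K)$.
\end{lem}

\begin{proof}
The generating series $\sum t^ku^\alpha h_k[X]h_\alpha$ is $\exp\sum_m(t^mp_m[X]+p_m(u)P_m)/m$.
Its pairing with the same series in $s$ and $v$ is
\[
\exp\Big(-\sum_m\frac{t^mp_m(v)+(r-1)s^mp_m(u)+r\,p_m(u)p_m(v)}m\Big).
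\]
This is the product of Lemma~\ref{L:Count} with all its plus signs changed into minus signs.
\end{proof}

\subsection{Operators and kernels}

Define an endomorphism $\Phi=\bigoplus\Phi_n$ of $\cR$ by
\[
\Phi_n(f)=\sum_{K\subseteq[0,n-1]}(-1)^{n-|K|}(f,\phi_K)\,\phi_K.
\]
Its image lies in the span $\cV_n$ of the $\phi_K$. This space has the basis $h_k[X]h_\lambda$, where $\lambda$ is a partition and $k+|\lambda|=n$.
The map $\Phi_n$ is a composite $\cR_n\to\QQ^{2^n}\to\cR_n$, and by Lemma~\ref{L:Pair} the composite in the other order is $M$. Hence
\begin{equation}\label{E:Equiv}
\Adj_{r,n}\approx\Phi_n\approx\Phi_n|_{\cV_n}.
\end{equation}

Primes denote a second copy of $\cR$. The operator $f\mapsto\sum_i(f,b_i)a_i$ is said to have \emph{kernel} $\sum_ia_ib_i'$.
Summing over all shapes, we see that $\Phi$ has kernel $\cL/\cH$, where
\[
\cL=\sum_{k\geq0}h_k[X]\,h_k[X'],\qquad \cH=\sum_{k\geq0}h_kh_k'.
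\]

\section{The divisibility result.}

\subsection{A derivation commuting with $\Phi$}

For $Z\in\{X,Y\}$, define derivations $E$ and $\delta$ of $\cR$ by
\[
Ep_1[X]=1,\quad Ep_1[Y]=0,\quad Ep_{k+1}[Z]=(k+1)p_k[Z],\quad \delta p_k[Z]=kp_{k+1}[Z]
\]
for $k\geq1$, and put $Ff=\delta f-p_1[Y]f$.
Applying $E$ and $\delta$ to $\sum h_k[Z]t^k=\exp\sum p_k[Z]t^k/k$ gives, for $Z=X$, $Y$ or $X+Y$,
\begin{equation}\label{E:h}
Eh_{k+1}[Z]=(k+Ep_1[Z])\,h_k[Z],\qquad \delta h_k[Z]=(k+1)h_{k+1}[Z]-p_1[Z]h_k[Z].
\end{equation}

\begin{lem}\label{L:Adjoint}
We have $(Ef,g)=(f,Fg)$ for all $f,g\in\cR$.
\end{lem}

\begin{proof}
By definition of the form,
\[
(f,p_k[Y]g)=-k\Big(\frac{\partial f}{\partial p_k[X]},g\Big),\qquad (p_k[X]f,g)=-k\Big(f,\frac{\partial g}{\partial p_k[Y]}\Big).
\]
So the term $(k+1)p_k[X]\,\partial/\partial p_{k+1}[X]$ of $E$ is adjoint to the term $kp_{k+1}[Y]\,\partial/\partial p_k[Y]$ of $\delta$.
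The same holds with $X$ and $Y$ exchanged, both identities then acquiring a factor $r-1$.
Finally, $\partial/\partial p_1[X]$ is adjoint to multiplication by $-p_1[Y]$.
\end{proof}

\begin{prop}\label{P:Commute}
We have $E\Phi=\Phi E$ and $E(\cV_n)=\cV_{n-1}$ for $n\geq1$.
\end{prop}

\begin{proof}
Let $\delta'$ and $F'$ act on the primed variables. By Lemma~\ref{L:Adjoint}, the operator $E\Phi-\Phi E$ has kernel $(E-F')(\cL/\cH)$.
Since $Ep_1[X]=EP_1=1$, formula \eqref{E:h} gives
\begin{equation}\label{E:H}
(E-\delta')\cL=p_1[X']\,\cL,\qquad (E-\delta')\cH=P_1'\,\cH.
\end{equation}
As $E-\delta'$ is a derivation, $(E-\delta')(\cL/\cH)=-p_1[Y']\,\cL/\cH$. This says that $(E-F')(\cL/\cH)=0$.

Formula \eqref{E:h} also shows that $E(\cV_n)\subseteq\cV_{n-1}$, and that
\[
(k+1)\,h_k[X]h_\lambda=E\big(h_{k+1}[X]h_\lambda\big)-h_{k+1}[X]\,Eh_\lambda.
\]
Surjectivity follows by induction on $|\lambda|$.
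\end{proof}

\subsection{The quotient}

The space $\cV_n\cap\ker E$ is therefore stable under $\Phi$, and it has dimension $p(n)$.
Let $q_{r,n}$ be the characteristic polynomial of $\Phi$ on this space.
For a partition $\mu$ with $m_i$ parts equal to $i$, let $c_\mu=\ell(\mu)!/\prod_im_i!$ be the number of its rearrangements.

\begin{prop}\label{P:Matrix}
Define symmetric functions $e_k^{(r)}$ by $\sum_ke_k^{(r)}t^k=\prod_j(1+tv_j)^r$.
Then $q_{r,n}$ is the characteristic polynomial of the matrix, indexed by the partitions $\lambda,\mu$ of $n$, with entries
\[
(-1)^{\ell(\mu)}c_\mu\,[v^\mu]\sum_{0\leq\nu_i\leq\lambda_i}(-1)^{|\nu|}\,e^{(1)}_{n-|\nu|}\prod_{i=1}^{\ell(\lambda)}\binom{\lambda_i}{\nu_i}e^{(r)}_{\nu_i}.
\]
\end{prop}

\begin{proof}
By \eqref{E:h}, the linear map $a^kb_1^{\nu_1}b_2^{\nu_2}\cdots\mapsto h_k[X]h_{\nu_1}h_{\nu_2}\cdots$ turns $\partial/\partial a+\sum\partial/\partial b_i$ into $E$.
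So the image $\pi_\lambda$ of $\prod_i(b_i-a)^{\lambda_i}$ lies in $\ker E$.
It equals $h_\lambda$ plus a combination of basis vectors $h_k[X]h_\nu$ with $k\geq1$.
Hence the $\pi_\lambda$ form a basis of $\cV_n\cap\ker E$, and the coordinate of a vector on $\pi_\mu$ is its coefficient of $h_\mu$.
For $\Phi\pi_\lambda$ this coefficient is $(-1)^{\ell(\mu)}c_\mu(\pi_\lambda,h_\mu)$. We conclude with Lemmas~\ref{L:Count} and~\ref{L:Pair}.
\end{proof}

\begin{lem}\label{L:Det}
The determinant of $\Phi$ on $\cV_n$ is
\[
\prod_{k+|\lambda|=n}\bigg(\frac{r^{\ell(\lambda)}\,\ell(\lambda)!}{\lambda_1\cdots\lambda_{\ell(\lambda)}}\prod_{i=1}^k\Big(1-\frac1{ir}\Big)\bigg).
\]
\end{lem}

\begin{proof}
In the basis $h_k[X]h_\lambda$, the matrix of $\Phi$ is the product of the Gram matrix and the diagonal matrix with entries $(-1)^{\ell(\lambda)}c_\lambda$.
Define $Z_1$ and $Z_2$ by
\[
p_m[Z_1]=p_m[X]-\tfrac1rP_m,\qquad p_m[Z_2]=p_m[X]-\tfrac{r-1}rP_m.
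\]
Then $(p_m[Z_1],P_m)=(P_m,p_m[Z_2])=0$, while $(p_m[Z_1],p_m[Z_2])=(1-1/r)m$ and $(P_m,P_m)=-rm$.
For $j=1,2$, the vectors $h_k[Z_j]\prod_i(P_{\lambda_i}/\lambda_i)$ form a basis of $\cV_n$. It is unitriangular with respect to the previous one, for decreasing $k$ and then increasing $\ell(\lambda)$.
The pairing between these two new bases is diagonal, with entries
\[
\frac{(-r)^{\ell(\lambda)}\prod_im_i!}{\lambda_1\cdots\lambda_{\ell(\lambda)}}\ [z^k](1-z)^{-(1-1/r)}.
\]
The last factor is $\prod_{i\leq k}(1-1/(ir))$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By Proposition~\ref{P:Commute}, the characteristic polynomial of $\Phi$ on $\cV_n$ is $q_{r,n}$ times its characteristic polynomial on $\cV_{n-1}$.
For $r\geq2$, Lemma~\ref{L:Det} shows that these polynomials do not vanish at $0$, and the ratio of the two determinants is \eqref{E:Det}.
By \eqref{E:Equiv}, they are $\chi_{r,n}$ and $\chi_{r,n-1}$ with the powers of $x$ removed.
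Comparing degrees gives $e$. Finally $e\geq0$, because $r^{n-1}(rn-1)(n-1)!\geq2^{n-1}\geq p(n)$.
\end{proof}

\subsection{Counting braids of type $B$}

Let $b_{k,d}$ be the number of positive braids of type $B_k$ with Garside length at most $d$, with $b_{0,d}=1$.
A fixed combination of these numbers eliminates the eigenvalues coming from lower ranks.

\begin{coro}\label{C:Count}
For $n\geq2$, the sequence
\[
d\longmapsto\sum_{k=0}^n\binom nk\frac{(n+k-2)!}{k!}\,b_{k,d}\qquad(d\geq0)
\]
satisfies the linear recurrence with characteristic polynomial $q_{2,n}$.
\end{coro}

\begin{proof}
Take $r=2$. The form is symmetric and $\Phi$ is self-adjoint, so $F$ also commutes with $\Phi$.
Evaluating the derivation $E\delta-\delta E$ on generators shows that $EF-FE$ acts on $\cR_k$ as $2k$.

Put $f_k=h_k[X]$, which is $\phi_S$ in rank $k$. Let $w_0$ be the longest element of $B_k$.
The row $w_0$ and the column $1$ of $\Adj$ consist of ones. With $U,V$ as in Lemma~\ref{L:Red}, we get
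\[
b_{k,d}=(\Adj^{d+1})_{w_0,1}=(-1)^k\big(V\Adj^{d+1}U\big)_{S,S}=(-1)^k(M^{d+2})_{S,S}=(-1)^k(\Phi^{d+1}f_k,f_k).
\]
Since $Ef_k=kf_{k-1}$, we have
\[
EF^{n-k}f_k=kF^{n-k}f_{k-1}+(n-k)(n+k-1)F^{n-k-1}f_k.
\]
It follows that $E$ kills $g=\sum_k(-1)^k\binom nk(n+k-2)!\,F^{n-k}f_k$.
So $\Phi g$ lies in $\cV_n\cap\ker E$ and is annihilated by $q_{2,n}(\Phi)$.
As $E^{n-k}f_n=(n!/k!)f_k$, the sequence of the statement is $(\Phi^{d+1}g,f_n)/n!$.
\end{proof}

\begin{exam}
For $n=3$, the sequence $1+6b_{1,d}+9b_{2,d}+4b_{3,d}$ begins with $20$, $277$, $3592$, $45961$.
We have $q_{2,3}=x^3-16x^2+43x-20$, and indeed $45961=16\cdot3592-43\cdot277+20\cdot20$.
\end{exam}

\section{Type $D$.}

From now on $r=2$. We view $D_n$ as the subgroup of index $2$ of $B_n$ generated by $s_0'=s_0s_1s_0$ and $s_1,\dots,s_{n-1}$.
Conjugation by $s_0$ gives an involution $\theta$ that exchanges $s_0'$ and $s_1$ and fixes the other generators.

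\subsection{Splitting the matrix}

In a finite Coxeter group $W$ with sign character $\varepsilon$, the number $N(J,K)$ counts the free orbits of $W_K$ on $W/W_J$, and
\begin{equation}\label{E:Mackey}
N(J,K)=\big\langle\Ind_{W_J}^W1,\Ind_{W_K}^W\varepsilon\big\rangle.
\end{equation}
We recall the reason; see \cite{Sol} and \cite[\S2.1]{GP}.
If $x$ is minimal in $W_KxW_J$, then $W_K\cap xW_Jx^{-1}=W_L$ for some $L\subseteq K$.
The elements of this double coset with no descent in $J$ are the $yx$, where $y\in W_K$ has no descent in $L$.
The inclusion $K\subseteq\Des((yx)^{-1})$ holds only when $y$ is the longest element of $W_K$, and this choice is allowed exactly when $L=\emptyset$.
Mackey's formula then gives \eqref{E:Mackey}.

Put $\eta_k=h_k[X]+h_k[Y]$, so that $\eta_0=2$ and $\eta_1=h_1$, and
\[
\cN=\frac12\sum_{k\geq0}\eta_k\eta_k'-1.
\]
Let $\Psi_n$ be the self-adjoint endomorphism of $\cR_n$ whose kernel is the part of bidegree $(n,n)$ of $\cN/\cH$.

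\begin{prop}\label{P:Split}
Let $n\geq2$. If $n$ is odd, then $\Adj_{D_n}\approx\Psi_n$. If $n=2m$, then $\Adj_{D_n}\approx\Psi_n\oplus\Adj_{A_{m-1}}$.
\end{prop}

\begin{proof}
The matrix $M$ of $D_n$ commutes with $\theta$, so it is the direct sum of its restrictions $M^+$ and $M^-$ to the two eigenspaces of $\theta$.

The matrix $M^-$ is indexed by the subsets containing $s_1$ but not $s_0'$, with entries $(-1)^{|K|}(N(J,K)-N(\theta J,K))$.
Such subsets $J,K$ are also sets of generators of $B_n$, with shapes $(0;\alpha)$ and $(0;\beta)$, where $\alpha_1,\beta_1\geq2$.
As a $D_n$-set, $B_n/W_J$ is the disjoint union of $D_n/W_J$ and $D_n/W_{\theta J}$.
So $N(J,K)$ and $N(\theta J,K)$ count the sets of triples in Lemma~\ref{L:Count} with an even and an odd number of triples of colour $1$, respectively. Their difference is
\[
[u^\alpha v^\beta]\prod_{i,j}(1+u_iv_j)(1-u_iv_j)=[u^\alpha v^\beta]\prod_{i,j}(1-u_i^2v_j^2).
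\]
This vanishes unless all parts of $\alpha$ and $\beta$ are even.
In that case $n=2m$, and the entry of $M^-$ is $(-1)^{m-\ell(\beta)}[u^{\alpha/2}v^{\beta/2}]\prod(1+u_iv_j)$.
By Lemma~\ref{L:Count} with $r=1$, these are the entries of the matrix $M$ of $A_{m-1}$.

For $M^+$ we use the characteristic map \cite[Ch.~I, App.~B]{Mac}. It identifies $\cR_n$ with the class functions on $B_n$, and induction from products with multiplication.
It sends the trivial character to $h_n[X]$, the characters induced from the trivial ones of $\Sym n$ and $D_n$ to $h_n$ and $\eta_n$, and $(-1)^n\langle f,\varepsilon g\rangle$ to $(f,g)$.
Let $\psi_J$ be the image of $\Ind_{W_J}^{B_n}1$. By \eqref{E:Mackey} and Frobenius reciprocity,
\[
(\psi_J,\psi_K)=(-1)^n\big(N(J,K)+N(\theta J,K)\big).
\]
As in \eqref{E:Equiv}, it follows that $M^+$ has the non-zero eigenvalues of the operator with kernel $\frac12\sum_K(-1)^{n-|K|}\psi_K\psi_K'$.

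If $K$ contains $s_0'$ and $s_1$, then $\psi_K=\eta_kh_\alpha$ with $k\geq2$.
Otherwise $\psi_K=h_\alpha$, and the composition $\alpha$ occurs once if $\alpha_1=1$ and twice if $\alpha_1\geq2$.
In all cases $n-|K|=\ell(\alpha)$. So the kernel is the part of bidegree $(n,n)$ of
\[
\frac1{2\cH}\Big(\sum_{k\geq2}\eta_k\eta_k'-h_1h_1'-2\sum_{k\geq2}h_kh_k'\Big)=\frac\cN\cH-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:D}\,$(i)$]
Proposition~\ref{P:Split} settles the non-zero roots.
By Lemma~\ref{L:Red}, the multiplicity of $0$ in $\chi_{D_{2m}}$ is at least $2^{2m-1}(2m)!-2^{2m}$, which exceeds the degree $m!$ of $\chi_{A_{m-1}}$.
\end{proof}

\subsection{The defect of commutation}

Let $\tE$ be the average of $E$ and of its conjugate under $X\leftrightarrow Y$.
Thus $\tE p_1[X]=\tE p_1[Y]=\frac12$, and the adjoint of $\tE$ is $\delta-\frac12P_1$.

\begin{lem}\label{L:Gamma}
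The kernel of $\Gamma_n=\tE\Psi_n-\Psi_{n-1}\tE$ is the part of bidegree $(n-1,n)$ of $\cN^\sharp/\cH$, where
\[
\cN^\sharp=\frac12P_1'-\frac14\sum_{k\geq0}\eta_k\eta_{k+1}'+\frac14Q_1'\sum_{k\geq0}\eta_k\big(h_k[X']-h_k[Y']\big).
\]
\end{lem}

\begin{proof}
The kernel comes from $(\tE-\delta'+\frac12P_1')(\cN/\cH)$.
The second identity of \eqref{E:H} holds for $\tE$, so the numerator is $(\tE-\delta')\cN-\frac12P_1'\cN$.
It remains to substitute the following cases of \eqref{E:h}:
\[
\tE\eta_{k+1}=(k+\tfrac12)\eta_k,\qquad
\delta\eta_k=(k+1)\eta_{k+1}-\tfrac12P_1\eta_k-\tfrac12Q_1(h_k[X]-h_k[Y]).\qedhere
\]
\end{proof}

\subsection{Asymptotics of the kernels}

We now use complex coefficients. We let $n\to\infty$ and $m\in\{n-1,n\}$, and $C$ denotes various constants independent of $n$. Put
\[
x_k=P_k/P_1^k\ \ (k\geq2),\qquad y_k=Q_k/P_1^k\ \ (k\geq1),\qquad \xi_k=n^{k/2}x_k,\qquad \zeta_k=n^{k/2}y_k.
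\]
These variables have \emph{weight} $k$.
Division by $P_1^m$ identifies $\cR_m$ with the polynomials of weight at most $m$ in the $\xi_k$ and $\zeta_k$.
A power series is regarded as an element of $\cR_m$ by discarding its terms of higher weight.

On $\cR_m$, put $\{f,g\}=(f,g)/((-2)^mm!)$.
Since $(P_k,P_k)=-2k$, $(Q_k,Q_k)=2k$ and $(P_k,Q_k)=0$, the monomials are orthogonal. A monomial $\mu=\prod\xi_k^{a_k}\zeta_k^{b_k}$ of weight $s$ satisfies
\begin{equation}\label{E:Norm}
\{\mu,\mu\}=\frac{n^s(m-s)!}{m!}\,(-2)^{-s}\prod_k(-2k)^{a_k}a_k!\,(2k)^{b_k}b_k!.
\end{equation}
The first factor lies between $1$ and $C^s$, and tends to $1$ for fixed $s$. Dropping it defines a limit form $\{\,,\}_\infty$.
We give $\cR_m$ the Hilbert norm for which the monomials are orthogonal and $\|\mu\|^2=|\{\mu,\mu\}|$.
Then $|\{f,g\}|\leq\|f\|\,\|g\|$.
We write $a\otimes b$ for the operator $u\mapsto\{u,b\}a$, and identify it with the function $ab'$. The norm of a sum of such operators is at most the Hilbert norm of the corresponding tensor.

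A small constant $\epsilon>0$ will be fixed in the proof of Lemma~\ref{L:Exp}.

\begin{defi}
Let $\Delta(t)$ be the polydisc $|\zeta_1|\leq t$, $|\xi_k|,|\zeta_k|\leq t^{k/2}$ for $2\leq k\leq n$, with the same bounds on the primed variables.
A sequence of holomorphic functions $G_n$ is \emph{tame} if $|G_n|\leq Ce^{Ct}$ on $\Delta(t)$ for all $1\leq t\leq\epsilon^2n$.
\end{defi}

Sums and products of tame sequences are tame, and so is any fixed polynomial.

\begin{lem}\label{L:Tame}
If $G_n$ is tame and $1\leq s\leq2n$, its part of total weight $s$ has norm at most $C^ss^{-s/4}$.
In particular $\|G_n\|$ is bounded. If tame sequences $G_n,H_n$ in the unprimed variables converge coefficientwise to $G,H$, then $\{G_n,H_n\}\to\{G,H\}_\infty$.
\end{lem}

\begin{proof}
Take a monomial of weight $s$, and let $t^d$ be the maximum of its modulus on $\Delta(t)$.
Then $s/2\leq d\leq s$, and the monomial has at most $d$ factors. By \eqref{E:Norm}, its norm is at most $C^ss^{d/2}$.
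Cauchy's estimate with $t=\max(1,\epsilon^2s/2)$ bounds its coefficient by $C^ss^{-d}$.
There are at most $C^s$ monomials of weight $s$, whence the bound. The last assertion follows by dominated convergence.
\end{proof}

Let $I(z)=\sum z^k/k!^2=J_0(2\sqrt{-z})$, which satisfies $zI''+I'=I$.
Its only zero in $|z|\leq3$ is the simple zero $z_*=-j^2/4=-1.445\ldots$, where $j$ is the first positive zero of the Bessel function $J_0$.
Put $\omega=z_*/4$, $a=I(\omega)$, $b=I'(\omega)$, and
\begin{equation}\label{E:c}
c=\frac{1-a-2\omega b}{4(2a-1)}-\frac{\omega(1-b)(2a-b)}{2(2a-1)^2}=0.81\ldots
\end{equation}
We have $-\frac12<\omega<0$, and the alternating series give $1+\omega<a<1$ and $1+\omega/2<b<1$.
So $2a>1>b>0$, and both terms of \eqref{E:c}, taken with their signs, are positive. We also put
\[
\sigma=\frac{z_*}2,\qquad A_0=\frac{1-2a}{z_*I'(z_*)}>0,\qquad \Lambda_m=A_0\,m!\Big(\frac{-2}{z_*}\Big)^m.
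\]

\begin{lem}\label{L:Exp}
There are constants $\kappa_0,\kappa_1$ and tame sequences $f,f^*,T_1,T_2,T_3$ with the following properties. The sequence $f$ converges coefficientwise to $e^{-\xi_2/2}$ and, with $g=\xi_2f$ and $\Pi=f\otimes f+\frac\sigma n\,g\otimes g$,
\begin{align*}
\Psi_{n-1}/\Lambda_{n-1}&=f\otimes f+n^{-1}T_1,\\
\Psi_n/\Lambda_n&=\Pi+n^{-3/2}T_2,\\
\Gamma_n/\Lambda_n&=\kappa_0\Pi+n^{-1}\big(cz_*\,f\otimes g+\kappa_1\,f\otimes\zeta_1^2f+f^*\otimes f\big)+n^{-3/2}T_3.
\end{align*}
\end{lem}

\begin{proof}
Mark the unprimed degree by a variable $z$, set $P_1=P_1'=1$, and set the variables of index greater than $n$ to zero.
The three kernels become $[z^{n-1}]\cN/\cH$, $[z^n]\cN/\cH$ and $[z^{n-1}]\cN^\sharp/\cH$.

\textbf{The dominant pole.}
Let $\cU$ be the domain where $|x_k|,|y_k|,|x_k'|,|y_k'|\leq\epsilon^k$ for $k\geq2$, while $y_1,y_1'$ are free.
Cauchy's estimate for the generating series of the $h_k$, on the circle of radius $2$, gives on $\cU$
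\[
|h_k-1/k!|\leq C\epsilon^22^{-k},\qquad |h_k[X]|,\,|h_k[Y]|\leq Ce^{|y_1|}2^{-k}.
\]
Hence, for $|z|\leq3$, we have $\cH(z)=I(z)+O(\epsilon^2)$, and $\cN$, $\cN^\sharp$ are bounded by $B=Ce^{C(|y_1|+|y_1'|)}$.
Fix $\epsilon$ small enough. By Rouch\'e's theorem, $\cH$ has a single zero $z_0$ in this disc. It is close to $z_*$ and holomorphic in the $x_k,x_k'$.
Moreover $d\cH/dz$ at $z_0$ and $\cH$ on $|z|=3$ are bounded away from zero. The residue theorem gives
\begin{equation}\label{E:Res}
[z^m]\frac\cN\cH=Az_0^{-m}+O(3^{-m}B),\qquad [z^{n-1}]\frac{\cN^\sharp}\cH=A^\sharp z_0^{-n}+O(3^{-n}B),
\end{equation}
where $A=-\cN(z_0)/(z_0\frac{d\cH}{dz}(z_0))$ and $A^\sharp=-\cN^\sharp(z_0)/\frac{d\cH}{dz}(z_0)$ are $O(B)$.
Since $|z_*|<3$, the error terms can be absorbed in the $T_i$.

\textbf{Taylor remainders.}
Multiply each variable of weight $k$ by $\tau^k$, where $|\tau|\leq\epsilon\sqrt{n/t}$.
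This sends $\Delta(t)$ into the part of $\cU$ where $|y_1|,|y_1'|\leq\epsilon\sqrt t$.
Let $G$ be holomorphic on $\cU$, with no term of weight less than $s$. Schwarz's lemma in $\tau$ shows that:

-- if $G$ is bounded, then $G=O((t/n)^{s/2})$ on $\Delta(t)$;

-- if $G=O(B)$, then $n^{s/2}G$ is tame.

\textbf{The exponential factor.}
Keep only $x_2$ and $x_2'$, and work modulo their squares. Then
\[
\cH=I+\tfrac12(x_2+x_2')\,z^2I''+\tfrac14x_2x_2'\,z^2I.
\]
Write $z=z_*e^h$ and $\gamma=z_*I'(z_*)$. The differential equation gives $I=\gamma h+O(h^3)$ and $z^2I''=\gamma(z_*h-1)+O(h^2)$. Therefore
\begin{equation}\label{E:z0}
\log(z_0/z_*)=\tfrac12(x_2+x_2')-\sigma x_2x_2'\pmod{x_2^2,\,x_2'^2}.
\end{equation}
In all the variables, $\log(z_0/z_*)$ is bounded and symmetric between primed and unprimed ones. Its only mixed monomial of weight at most $4$ is $x_2x_2'$.
So, on $\Delta(t)$,
\[
-n\log(z_0/z_*)=L(\xi)+L(\xi')+\tfrac\sigma n\xi_2\xi_2'+O(n^{-3/2}t^{5/2}),
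\]
where $L=-\xi_2/2+O(n^{-1/2})$ coefficientwise, and $L$ is a polynomial in $\xi_2,\xi_3,\xi_4$.
Each term on the right is $O(t)$. Exponentiating, we find that
\[
(z_0/z_*)^{-n}=e^{L(\xi)}e^{L(\xi')}\big(1+\tfrac\sigma n\xi_2\xi_2'\big)+n^{-3/2}T
\]
with $T$ and $e^L$ tame.

\textbf{The amplitudes.}
Both $\cN$ and $\cN^\sharp$ are invariant under $X\leftrightarrow Y$ and under $X'\leftrightarrow Y'$.
So the only monomials of weight $1$ or $2$ in $A$ and $A^\sharp$ are $x_2$, $x_2'$, $y_1^2$ and $y_1'^2$.
At the origin $\cN(z)=2I(z/4)-1$, so $A=A_0$ there.
By symmetry, up to weight $2$,
\[
A=A_0(1+a_1x_2+a_2y_1^2)(1+a_1x_2'+a_2y_1'^2)
\]
for some constants $a_1,a_2$. Put $f=e^{L}\big(1+(a_1\xi_2+a_2\zeta_1^2)/n\big)$.
The first two formulas of the lemma now follow from \eqref{E:Res}; for the first one, note that $n(z_0/z_*-1)$ is tame.

The third one follows in the same way from the expansion, up to weight $2$, of $A^\sharp/A=z_0\cN^\sharp(z_0)/\cN(z_0)$.
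Here $\kappa_0$ is the constant term, $\kappa_1$ is the coefficient of $y_1'^2$, and the terms in $x_2$ and $y_1^2$ produce $f^*$.
We have to check that the coefficient of $x_2'$ is $cz_*$.
Set all variables except $x=x_2'$ to zero, and work modulo $x^2$.
Then $\eta_k=2^{1-k}/k!$ and $\eta_k'=2^{1-k}(1+k(k-1)x)/k!$. With $w=z/4$, this gives
\[
\cN=2I(w)+2xw^2I''(w)-1,\qquad \cN^\sharp=\tfrac12-\tfrac12(1+xw)I'(w).
\]
By \eqref{E:z0}, we must substitute $w=\omega(1+x/2)$. Using $\omega I''(\omega)=a-b$, we obtain
\[
\cN(z_0)=2a-1+\omega(2a-b)x,\qquad \frac{z_0}{z_*}\,\cN^\sharp(z_0)=\frac{1-b}2+\frac{1-a-2\omega b}4\,x.
\]
The coefficient of $x$ in the second expression divided by the first is $c$.
\end{proof}

\subsection{Failure of divisibility}

\begin{proof}[Proof of Theorem~\ref{T:D}\,$(ii)$]
By \eqref{E:Norm}, we have $\{e^{s\xi_2},e^{t\xi_2}\}_\infty=e^{-st}$. With $\vartheta=e^{-1/4}$, Lemma~\ref{L:Tame} gives, in both ranks,
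\begin{equation}\label{E:Gram}
\{f,f\}\to\vartheta,\qquad \{f,g\}\to\tfrac12\vartheta,\qquad \{g,g\}\to-\tfrac34\vartheta,
\end{equation}
while $\{f,\zeta_1^2f\}$ and $\{g,\zeta_1^2f\}$ tend to $0$.
The roots of the type $A$ factors in Proposition~\ref{P:Split} have modulus at most $\lfloor n/2\rfloor!=o(\Lambda_n/n^2)$, so they play no role below.

\textbf{Rank $n-1$.}
The operator $\Psi_{n-1}/\Lambda_{n-1}$ is within $O(1/n)$ of $f\otimes f$, which is $\{f,f\}$ times a rank one projection of bounded norm.
So it has one eigenvalue $\vartheta+o(1)$, with an eigenvector $v=f+o(1)$, and its other eigenvalues are $O(1/n)$.
The first one is real, being the only one near $\vartheta$. Hence $\Psi_{n-1}v=\rho_{n-1}v$ and
\begin{equation}\label{E:rho}
\rho_{n-1}\sim\vartheta\Lambda_{n-1}=-\sigma\vartheta\Lambda_n/n.
\end{equation}

\textbf{Rank $n$.}
The limit Gram matrix \eqref{E:Gram} is invertible. So $\cR_n$ is the direct sum of the span of $f,g$ and of its orthogonal for $\{\,,\}$, with bounded projections.
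The operator $\Pi$ vanishes on the second summand.
On the first, it has eigenvalues $\mu_1\to\vartheta$ and $\mu_2\sim-\sigma\vartheta/n$, with eigenvectors $f+o(1)$ and $g-\frac12f+o(1)$.
Thus the resolvent of $\Pi$ has norm at most $C$ divided by the distance to $\{0,\mu_1,\mu_2\}$.

We perturb $\Pi$ by $O(n^{-3/2})$ and compare spectral projections, as in \cite[Ch.~II]{Kato}.
The operator $\Psi_n/\Lambda_n$ has one eigenvalue $\mu_1+O(n^{-3/2})$ and one eigenvalue $\mu=\mu_2+O(n^{-3/2})$, and all the others are $O(n^{-3/2})$.
Moreover $\mu$ has an eigenvector $u=g-\frac12f+o(1)$.
By \eqref{E:rho}, the number $\lambda=\mu\Lambda_n$ is the eigenvalue of $\Adj_{D_n}$ closest to $\rho_{n-1}$.
Since $\Psi_{n-1}$ is self-adjoint, we have the exact identity
\begin{equation}\label{E:Key}
(\lambda-\rho_{n-1})\,\{\tE u,v\}=\{\Gamma_nu,v\}.
\end{equation}

\textbf{The right-hand side.}
We have $\{u,f\}\to0$, $\{u,g\}\to-\vartheta$ and $\{u,\zeta_1^2f\}\to0$.
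Pairing the eigenvalue equation of $u$ with $f$ gives
\[
\{u,f\}\{f,f\}+\tfrac\sigma n\{u,g\}\{g,f\}=\mu\{u,f\}+O(n^{-3/2}).
\]
So $\{u,f\}=O(1/n)$, and the left member is $O(n^{-3/2})$.
The number $\{\Pi u,v\}$ is obtained from this member by replacing $\{f,f\}$ and $\{g,f\}$ with $\{f,v\}$ and $\{g,v\}$, which have the same limits.
Hence $\{\Pi u,v\}=o(1/n)$, and Lemma~\ref{L:Exp} leaves a single main term:
\[
\{\Gamma_nu,v\}=\frac{\Lambda_n}n\big(cz_*\{u,g\}\{f,v\}+o(1)\big)\sim-cz_*\vartheta^2\,\frac{\Lambda_n}n.
\]
This is non-zero, so \eqref{E:Key} already shows that $\lambda\neq\rho_{n-1}$ for large $n$.

\textbf{The left-hand side.}
On polynomials of weight $s$, the operator $\tE/n$ acts as
\[
1-\frac sn+2\frac\partial{\partial\xi_2}+n^{-1/2}\Big(\sum_{k\geq2}(k+1)\xi_k\frac\partial{\partial\xi_{k+1}}+\sum_{k\geq1}(k+1)\zeta_k\frac\partial{\partial\zeta_{k+1}}\Big).
\]
It lowers the weight by at most $2$, and by \eqref{E:Norm} its norm on these polynomials is at most $C^{s+1}$.
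As $v=\Psi_{n-1}v/\rho_{n-1}$, Lemmas~\ref{L:Tame} and~\ref{L:Exp} bound the part of weight $s\geq1$ of $v$ by $C^ss^{-s/4}$.
We may therefore pass to the limit weight by weight:
\[
\frac1n\{\tE u,v\}\to\Big\{\Big(1+2\frac\partial{\partial\xi_2}\Big)\big((\xi_2-\tfrac12)e^{-\xi_2/2}\big),\,e^{-\xi_2/2}\Big\}_\infty=2\vartheta.
\]
Now \eqref{E:Key} and \eqref{E:rho} give $\lambda-\rho_{n-1}\sim-c\sigma\vartheta\Lambda_n/n^2\sim c\rho_{n-1}/n$.
\end{proof}

Two questions remain open.
The polynomials listed in \cite{FF} show that $\chi_{D_{n-1}}$ does not divide $\chi_{D_n}$ for $n=3,4,5$. We expect this for all $n\geq3$, but our proof leaves out finitely many ranks.
We also do not know whether the roots of $q_{r,n}$ are always simple.

\end{document}
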